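\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{example}[theorem]{Example}}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bD}{\overline{D}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\setmin}{{\smallsetminus}}

\begin{document}
\title{Multiplicative inequalities for the cd-index.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Karu \cite{K1} proved that the $cd$-index of a Gorenstein* poset has non-negative coefficients. By a result of Stanley \cite{S2}, this accounts for all linear inequalities among the flag numbers. In this article we go from the convex hull of the set of flag vectors to the set itself, and determine it up to a factor that depends only on the rank.

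We first fix the notation. A graded poset $\Lambda$ has rank $n$ if its minimal element ${\bf 0}$ and its maximal element ${\bf 1}$ have degrees $0$ and $n+1$. It is Gorenstein* if the order complex of $\Lambda\setmin\{{\bf 0,1}\}$ is a real homology manifold with the real homology of $S^{n-1}$. Complete fans and regular $CW$-spheres are examples. For $U\subset[n]=\{1,\ldots,n\}$, let $f_U$ be the number of chains with set of degrees $U$, and let $h_U=\sum_{U'\subset U}(-1)^{|U\setmin U'|}f_{U'}$. The $cd$-index $\Psi_\Lambda$ expresses $\sum_U h_Ut^U$ in non-commuting variables $c$ and $d$, where a $c$ in position $i$ stands for $t_i+1$ and a $d$ in positions $i,i+1$ stands for $t_i+t_{i+1}$ \cite{BK}.

Call $S\subset[n-1]$ {\em sparse} if it contains no two consecutive integers. For sparse $S$, let $\alpha_S$ be the coefficient in $\Psi_\Lambda$ of the monomial whose $d$'s start at the positions in $S$. Put $\alpha_S=0$ for the other sets, and
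\[ \beta_S=\sum_{S'\subset S}\alpha_{S'}. \]
These partial sums are the flag $h$-numbers. Indeed, expanding the monomials gives $h_U=\beta_S$, where $S$ consists of those $i$ for which exactly one of $i,i+1$ lies in $U$. Karu's theorem states that $\alpha_S\geq0$. It implies that $\beta_S\geq 1$ and that $\beta_S$ increases with $S$.

A {\em cover} of $T\subset[n-1]$ is a family of real numbers $w_S\geq0$, indexed by the subsets of $[n-1]$, such that $\sum_{S\ni t}w_S\geq1$ for all $t\in T$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $\Lambda$ be a Gorenstein* poset of rank $n$ and let $T\subset[n-1]$. There exist real numbers $r_t\geq1$, $t\in T$, such that
\[ \prod_{t\in T}r_t=\beta_T,\qquad \prod_{t\in S}r_t\leq\beta_S\quad\text{for all }S\subset T. \]
Consequently, for every cover $(w_S)$ of $T$,
\begin{equation}\label{eq-cover}
\beta_T\leq\prod_S\beta_S^{\,w_S}.
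\end{equation}
\end{theorem}

\begin{example}
Let $n=6$ and cover $T=\{1,3,5\}$ by its two-element subsets with weights $1/2$. We get $h_{145}^2\leq h_{23}\,h_{45}\,h_{2345}$. Equality holds for the join of any three polygons.
\end{example}

Up to a bounded factor these are the only restrictions.

\begin{theorem}\label{thm-conv}
Let $n\geq2$. Suppose that real numbers $b_S\geq1$, indexed by the sparse subsets of $[n-1]$, with $b_\emptyset=1$, satisfy all the inequalities (\ref{eq-cover}) that involve only sparse sets. Then there is a regular $CW$-sphere of dimension $n-1$ with
\[ b_S\leq\beta_S\leq 6^n\,b_S\quad\text{for all sparse }S. \]
\end{theorem}

Each $\beta_S$ is within a factor $2^n$ of the largest $\beta_{S'}$ with $S'\subset S$ sparse, and $f_U$ is a sum of flag $h$-numbers. Hence the two theorems describe the entire flag $f$- and $h$-vectors up to a bounded factor. They also give a multiplicative counterpart of the results of Karu and Stanley.

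\begin{corollary}\label{cor-mono}
Suppose that a product $\prod\beta_S^{\,e_S}$, taken over sparse sets and with real exponents of any sign, is bounded above on regular $CW$-spheres of dimension $n-1$. Then it is at most $1$ on all Gorenstein* posets of rank $n$, and this follows from (\ref{eq-cover}).
\end{corollary}

Let us compare this with earlier work. Murai and Nevo found all $cd$-indices for $n=4$ \cite{MN2}. In \cite{MN1} they conjectured that $\alpha_S$ is always the number $f_S(\Gamma)$ of faces with set of colors $S$ in some $(n-1)$-colored simplicial complex $\Gamma$. Murai and Yanagawa \cite{MY} proved that $\alpha_S\leq\prod_{s\in S}\alpha_{\{s\}}$ for all Gorenstein* posets. Karu \cite{K2} proved the conjecture for simplicial spheres, and the inequality $\alpha_{S\cup S'}\leq\alpha_S\alpha_{S'}$, with $S,S'$ disjoint, for shellable ones. For the numbers $f_S(\Gamma)$, the inequality (\ref{eq-cover}) is Shearer's lemma \cite{CGFS}, and the formulation with the numbers $r_t$ follows the box theorem of Bollob\'as and Thomason \cite{BT}. The special case $h_{U\triangle U'}\leq h_Uh_{U'}$ of (\ref{eq-cover}) can also be obtained by applying the rank inequality of \cite{SCSH} to the Poincar\'e pairing.

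We prove two theorems about individual coefficients. The first says that for lattices the conjecture of Murai and Nevo holds up to a bounded factor, with no assumption of convexity or shellability.

\begin{theorem}\label{thm-lat}
There is a constant $C_n$ such that for every Gorenstein* lattice of rank $n$ some $(n-1)$-colored simplicial complex $\Gamma$ satisfies
\[ \alpha_S\leq f_S(\Gamma)\leq C_n\,\alpha_S\quad\text{for all }S\subset[n-1]. \]
\end{theorem}

The second is an inequality of Loomis--Whitney type.

\begin{theorem}\label{thm-lw}
For every Gorenstein* poset and every sparse $T$ with $|T|\geq2$,
\[ \alpha_T^{\,|T|-1}\leq\prod_{t\in T}\alpha_{T\setmin\{t\}}. \]
\end{theorem}

Induction on $|T|$ recovers the bound of Murai and Yanagawa. The theorem also shows that
\[ c^6+2(dc^4+c^2dc^2+c^4d)+(c^2d^2+dc^2d+d^2c^2)+2d^3 \]
is not the $cd$-index of a Gorenstein* poset, which answers a question in \cite{K2}.

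We do not know whether $\beta$ can be replaced by $\alpha$ in (\ref{eq-cover}) for all Gorenstein* posets and all covers. Theorems~\ref{thm-lat} and~\ref{thm-lw} are what we can prove in that direction.

The arguments of \cite{MN1,K2} cut a shellable sphere into smaller spheres and apply induction to each piece. In general there are no such pieces, only the sheaves of \cite{K1}. To prove Theorem~\ref{thm-main} we extend Karu's duality to a functor on arbitrary sheaves that respects subquotients. This allows us to pass, at each step of the induction, to a subquotient whose generators all carry a comparable share of $\beta_T$.

\section{Preliminaries}

We fix a Gorenstein* poset $\Lambda$ of rank $n$ and write $|x|$ for the degree of $x\in\Lambda$. Vector spaces are finite dimensional, and real unless stated otherwise. The first two subsections adapt the constructions of \cite{K1}; see also \cite{MY}.

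\subsection{Modules}

Choose signs $\epsilon(\sigma,\pi)=\pm1$ for the cover relations $\sigma<\pi$, so that the chain complex with basis $[x,y]$ is exact for all $x<y$. This is possible because all intervals are Gorenstein*; see \cite[Section~3]{MY}.

A {\em module} $M$ consists of vector spaces $M_x$, $x\in\Lambda$, and compatible maps $M_x\to M_y$ for $x\leq y$. These are the stalkwise duals of the sheaves in \cite{K1}. We write $w_y$ and $L_y$ for the images of a vector $w$ and a subspace $L$ in $M_y$. For $L\subset M_{\bf 0}$, let $\langle L\rangle$ be the submodule that it generates. Let $\RR_{[y]}$ be the constant module on $[{\bf 0},y]$, extended by zero, and let $\cO=\RR_{[{\bf 1}]}$. An element of $M_{\bf 0}$ is the same as a morphism $\cO\to M$.

The signs define a complex $C^\bullet(M;x)$ with terms $C^i=\bigoplus_{y\geq x,\,|y|=i}M_y$ and differential $\delta$. We write $\depth M\geq m$ if $H^i(C^\bullet(M;x))=0$ for all $x$ and all $i<m$. Put
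\[ J_tM=\bigoplus_{|\sigma|=t}\RR_{[\sigma]}\otimes M_\sigma,\qquad
I_tM=\bigoplus_{|\sigma|=t}\RR_{[\sigma]}\otimes M_\sigma^*. \]
The following facts come directly from the definition and the long exact sequence.
\begin{enumerate}
\item $\depth\RR_{[y]}\geq|y|$.
\item Let $0\to M'\to M\to M''\to0$ be exact and $\depth M\geq m$. Then $\depth M'\geq m$ if and only if $\depth M''\geq m-1$.
\item If $\depth M\geq t$, then the truncation $M^{\leq t}$ to degrees at most $t$ has depth $\geq t$, and the natural map $M^{\leq t}\to J_tM$ is injective.
\end{enumerate}

The elements above $x$ of degrees $|x|+1$ and $|x|+2$ are the vertices and the edges of the {\em graph at $x$}. When working with one such graph we reorient its vertices so that $\epsilon(x,\sigma)=1$. Then $\delta$ takes differences along edges.

\subsection{Duality}

The transposes of the maps $\delta$ form morphisms $\partial:I_{t+1}M\to I_tM$. For any module $M$ define
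\[ D_tM=\partial(I_{t+1}M)\subset I_tM. \]
For a function $f$ on $\Lambda$ let $E_tf(x)=\sum_{y\geq x,\,|y|\leq t}(-1)^{t-|y|}f(y)$. We denote the function $x\mapsto\dim M_x$ by $\dim M$.

\begin{lemma}\label{lem-D}
\begin{enumerate}
\item $D_t$ is a contravariant linear functor that takes injections to surjections and surjections to injections. The module $D_tM$ is generated by its stalk at ${\bf 0}$.
\item If $\depth M\geq t+1$, then $\depth D_tM\geq t$ and $\dim D_tM=E_t(\dim M)$. The functor $D_t$ preserves short exact sequences of such modules.
\end{enumerate}
\end{lemma}

{\bf Proof.} Part (1) holds because $D_t$ is both a quotient of $I_{t+1}$ and a subfunctor of $I_t$. In (2) the sequences $0\to D_sM\to I_sM\to D_{s-1}M\to0$ are exact for $0\leq s\leq t$, with $D_{-1}M=0$. Induction on $s$ gives the depth and the dimension. Exactness follows from (1) and the additivity of the dimension. \qed

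For $S=\{s_1<\cdots<s_k\}\subset[n-1]$ put
\[ \alpha_S(M)=\big((E_{s_1}-1)\cdots(E_{s_k}-1)\dim M\big)({\bf 0}). \]
This is zero if $S$ is not sparse. Indeed, $E_t$ is an involution on functions in degrees $\leq t$, since $\Lambda$ is Eulerian. The function $g=(E_t-1)f$ vanishes in degree $t$, so $E_{t-1}g=-E_tg=g$ in degrees $<t$. For sparse $S$ we have $\alpha_S(\cO)=\alpha_S$ by \cite[Proposition~1.2 and Section~4.1]{K1}. Summing over the subsets of $S$ and using Lemma~\ref{lem-D}, we get for every $S$
\begin{equation}\label{eq-beta}
\beta_S=\dim\,(D_{s_1}\cdots D_{s_k}\cO)_{\bf 0}.
\end{equation}

Now let $\depth M\geq t+1$. Choose symmetric forms $b_\pi$ on $M_\pi$ for $|\pi|=t+1$, and define forms on $M_\sigma$ for $|\sigma|=t$ by
\[ \phi_\sigma(w,w')=\sum_{\pi>\sigma}\epsilon(\sigma,\pi)\,b_\pi(w_\pi,w'_\pi). \]
Any single $\phi_\sigma$ can be made positive definite, so all of them are non-degenerate for general $b$. They give an isomorphism $\phi:J_tM\to I_tM$. Its restriction to $M^{\leq t}$ is $w\mapsto\partial(bw)$, which has values in $D_tM$. Put
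\[ \bD_tM=D_tM/\phi(M^{\leq t}). \]
Then $\depth\bD_tM\geq t-1$, and $\alpha_S(\bD_tM)=\alpha_{S\cup\{t\}}(M)$ for $S\subset[t-1]$. Iterating gives Karu's theorem in the form
\begin{equation}\label{eq-karu}
\alpha_S(M)\geq0\quad\text{if }\depth M\geq s+1\text{ for all }s\in S.
\end{equation}

\subsection{Linear algebra}

The next two lemmas are needed only in Section~\ref{sec-coef}.

\begin{lemma}\label{lem-forms}
Over a field of characteristic zero, let $A_i:Z\to Z_i$ be finitely many linear maps, $Q_i$ anisotropic symmetric forms on $Z_i$, and $e_i$ distinct integers. For all but finitely many scalars $\zeta$, the radical of the form $\sum_i\zeta^{2e_i}Q_i(A_i\cdot,A_i\cdot)$ is $\bigcap_i\Ker A_i$.
\end{lemma}

{\bf Proof.} We may assume that the intersection is zero and that $e_1<e_2<\cdots$. Let $N_0=Z$ and $N_i=\bigcap_{j\leq i}\Ker A_j$, and write $N_{i-1}=N_i\oplus U_i$. Multiply a basis of each $U_i$ by $\zeta^{-e_i}$. In the resulting basis the Gram matrix is polynomial in $\zeta$. At $\zeta=0$ it is block diagonal, and the block of $U_i$ is $Q_i(A_i\cdot,A_i\cdot)$, which is non-degenerate. \qed

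For subspaces $\cK\subset\Hom(V,W)$ and $L\subset V$, let $\cK L=\sum_{\kappa\in\cK}\kappa(L)$. The following is the description of non-commutative rank by shrunk subspaces \cite{FR,IQS}.

\begin{lemma}\label{lem-nc}
If $\dim\cK L\geq p\dim L$ for all $L\subset V$, where $p$ is a positive integer, then for some $m\geq1$ there is an injective map $V^{pm}\to W^m$ whose matrix has entries in $\cK$.
\end{lemma}

The usual statement has $p=1$ and $\dim V=\dim W$. To reduce to it, replace $V$ by $V^p\oplus V'$ and allow all maps $V'\to W$.

\section{Unzipping}

In this section we prove Theorem~\ref{thm-conv}. By a {\em sphere} we mean a graded poset of rank $n\geq2$ whose order complex is a PL sphere. Its lower intervals are links, so it is the face poset of a regular $CW$-sphere \cite{Bj}. Call an element $x$ {\em plain} if there are exactly two elements below it in each degree $1,\ldots,|x|-1$. The interval $[{\bf 0},x]$ is then determined by $|x|$, and its $cd$-index is a power of $c$.

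\begin{lemma}\label{lem-unzip}
For every sphere $\Lambda$ there is a sphere $\Lambda'$ with two plain elements of degree $n$, such that $h_U(\Lambda)\leq h_U(\Lambda')\leq2^nh_U(\Lambda)$ for all $U$.
\end{lemma}

{\bf Proof.} We use unzipping \cite{MN2}, the inverse of Reading's zipping \cite{R}. Let $y<x$ have degrees $t,t+1$, with $1\leq t<n$. Remove the relation $y<x$ and add elements $y',x'$ of degrees $t,t+1$ with $y<x'$, $y'<x'$ and $y'<x$. Both new elements lie above all $z<y$ and below all $z>x$. In the order complex the edge $\{y,x\}$ is subdivided twice, so the result is a sphere. Counting chains, we see that $h_U$ changes only if $U$ contains exactly one of $t,t+1$. In that case it increases by $h_{U\setmin\{t,t+1\}}(\operatorname{lk}\{y,x\})$.

The number $h_U$ of a balanced sphere is the top Betti number of its subcomplex with colors $U$ \cite{S1}. Hence it does not increase on passing to the link of a vertex whose color is not in $U$. It is also invariant under complementing $U$. If $t\in U$ and $t+1\notin U$, then
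\[ h_{U\setmin\{t\}}(\operatorname{lk}\{y,x\})\leq h_{U\setmin\{t\}}(\operatorname{lk}y)
=h_{[n]\setmin U}(\operatorname{lk}y)\leq h_{[n]\setmin U}(\Lambda)=h_U(\Lambda). \]
The other case is symmetric. So unzipping at most doubles each $h_U$.

Elements of degree $1$ are plain, and if $y$ is plain then so is $x'$. After $n-1$ unzippings we therefore have a plain $x'$ of degree $n$ above a plain $y$ of degree $n-1$. Unzipping $y<x'$ gives two plain elements of degree $n$. \qed

{\bf Proof of Theorem~\ref{thm-conv}.} Fix a sparse $T$. Maximize $\sum_{t\in T}\xi_t$ subject to $\xi_t\geq0$ and $\sum_{t\in S\cap T}\xi_t\leq\log b_S$ for all sparse $S$. The dual program minimizes $\sum w_S\log b_S$ over covers of $T$, so the maximum is $\log b_T$. Take an optimal $\xi$ and put $m_t=\lceil e^{\xi_t}\rceil$.

Let $\Lambda_T$ be the join of posets that has an $(m_t+1)$-gon in degrees $t,t+1$ for each $t\in T$, and a pair of elements in each remaining degree. The $cd$-index is multiplicative under joins \cite{S2}, and the polygon contributes $c^2+(m_t-1)d$. Hence $\beta_S(\Lambda_T)=\prod_{t\in S\cap T}m_t$. This is at most $2^{n/2}b_S$ for all sparse $S$, and at least $b_T$ for $S=T$.

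Given two spheres, each with a chosen plain element of degree $n$, delete these elements and identify the intervals below them, as well as the two maximal elements. The order complex is the union of two PL balls along their boundary, so we get a sphere. Its $cd$-index is the sum of the two $cd$-indices minus $c^n$. Thus its $\beta_S$ is the sum of the two values minus $1$. Connect the spheres $\Lambda_T'$ of Lemma~\ref{lem-unzip} in a row in this way. There are fewer than $2^n$ of them, so the result has $b_S\leq\beta_S\leq2^{5n/2}b_S\leq6^nb_S$. \qed

{\bf Proof of Corollary~\ref{cor-mono}.} Let $(b_S)$ be as in Theorem~\ref{thm-conv}. Applying the theorem to $(b_S^m)$ and letting $m\to\infty$ gives $\prod b_S^{e_S}\leq1$. By Theorem~\ref{thm-main} we may take $b_S=\beta_S$. \qed

\section{The cover inequalities}

Given a bilinear map $W\times H\to X$ and a subspace $A\subset W$, write $A\cdot H$ for the span of the products. Call $A$ {\em $\mu$-expanding} if $\dim(A'\cdot H)\geq\mu\dim A'$ for all subspaces $A'\subset A$. For subspaces of $W^q$ we use the componentwise map $W^q\times H\to X^q$.

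The next lemma replaces one step of a shelling. Its proof combines a minimization of Harder--Narasimhan type with the classical maximal rank argument for spaces of matrices (compare \cite{FR}).

\begin{lemma}\label{lem-split}
Let $V\neq0$, $\cK\subset\Hom(V,W)$, $\lambda>0$ and $R\geq1$. Assume that $\dim H\leq R$, that $\dim\cK V\leq R\dim V$, and that
\[ \dim(\cK L\cdot H)\geq\lambda\dim L\quad\text{for all }L\subset V. \]
Then there are positive integers $p,q$ with $p/q\leq2R$, a map $u:V^p\to W^q$ with entries in $\cK$, and a $(\lambda q/p)$-expanding subspace $A\subset u(V^p)$ such that
\[ \dim A\geq\frac{p\dim V}{4\log(2R^2/\lambda)}. \]
\end{lemma}

{\bf Proof.} Put $v=\dim V$ and $f(B)=\dim(B\cdot H)$, and note that $\lambda\leq R^2$. For $\mu>0$ let
\[ \nu(\mu)=\min_{L\subset V,\ B\subset W}\Big(f(B)+\mu\dim\frac{\cK L+B}{B}+\lambda\dim\frac VL\Big). \]
This function is concave and piecewise linear. For $\mu_0=\lambda/(2R)$ the pair $(V,0)$ gives $\nu(\mu_0)\leq\lambda v/2$. For $\mu=R$ the first two terms add up to at least $f(\cK L+B)\geq\lambda\dim L$, so $\nu(R)\geq\lambda v$. Integrating $\nu'$, we find a point $\mu=\lambda q/p$ in $(\mu_0,R)$ at which $\nu$ is differentiable and
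\[ \mu\,\nu'(\mu)\geq\frac{\lambda v}{2\log(R/\mu_0)}. \]
Let $(L,B)$ attain the minimum at this $\mu$, and put $Y=(\cK L+B)/B$. Then $\dim Y=\nu'(\mu)$. Comparing with the pairs $(L,B')$ and $(L',B)$ gives
\begin{align}
f(B')-f(B)&\geq\mu\dim(B'/B) &&\text{for }B\subset B'\subset\cK L+B,\label{eq-a}\\
\dim Y-\dim\frac{\cK L'+B}{B}&\leq\frac pq\dim(L/L') &&\text{for }L'\subset L.\label{eq-b}
\end{align}

Choose $u$ so that the induced map $\bar u:L^p\to Y^q$ has maximal rank $\rho$. The map $\bar u'$ induced by any other matrix sends $\Ker\bar u$ into $\Img\bar u$, since otherwise $\bar u+\zeta\bar u'$ would have larger rank for small $\zeta$. Let $L'$ be the span of all coordinates of the vectors in $\Ker\bar u$. Then $\Ker\bar u\subset(L')^p$, so $\dim(L/L')\leq\rho/p$. Using matrices with a single nonzero entry, we get $((\cK L'+B)/B)^q\subset\Img\bar u$. Now (\ref{eq-b}) gives $\dim Y-\rho/q\leq\rho/q$, that is,
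\[ \rho\geq\frac q2\,\nu'(\mu)\geq\frac{pv}{4\log(2R^2/\lambda)}. \]

Let $A\subset u(L^p)$ be a subspace that maps isomorphically onto $\Img\bar u$. Given $A'\subset A$, filter its image in $Y^q$ by the coordinates, and let $B_1/B,\ldots,B_q/B$ be the graded pieces. Filter the image of $A'\cdot H$ in $(X/B\cdot H)^q$ in the same way. Its $i$-th piece contains $(B_i\cdot H)/(B\cdot H)$. By (\ref{eq-a}),
\[ \dim(A'\cdot H)\geq\sum_i\big(f(B_i)-f(B)\big)\geq\mu\dim A'. \qed \]

We will apply the lemma $k$ times in a row with the same $R$, starting from $\lambda\geq1$ and replacing $\lambda$ by $\lambda q/p$ each time. All the denominators that occur are then at most
\[ \gamma=4(k+1)\log(2R). \]
Tensor powers will remove this factor.

{\bf Proof of Theorem~\ref{thm-main}.} Let $T=\{t_1<\cdots<t_k\}$ and $T_j=\{t_1,\ldots,t_j\}$. Fix $N\geq1$ and consider modules on the product poset $\Lambda^N$. Define $I_t$ by summing over the tuples all of whose entries have degree $t$, and define $\partial$ using products of the signs $\epsilon$. Lemma~\ref{lem-D}(1) holds for the resulting functor $D_t$, with the same proof. For $S=\{s_1<\cdots<s_m\}$ put
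\[ \beta_S(M)=\dim\,(D_{s_1}\cdots D_{s_m}M)_{\bf 0}. \]
This number is additive on direct sums, and it does not increase on passing to a submodule or a quotient. The image of a tensor product of maps is the tensor product of the images, so (\ref{eq-beta}) gives $\beta_S(\cO)=\beta_S^N$. Let $R=\beta_T^N$.

Let $F_S(M)$ be the space $(D_{s_1}\cdots D_{s_m}M)_{\bf 0}$ if $m$ is even, and its dual if $m$ is odd. The functor $F_S$ is covariant and preserves injections and surjections. Viewing elements of $M_{\bf 0}$ as morphisms $\cO\to M$, we get a bilinear map $M_{\bf 0}\times F_S(\cO)\to F_S(M)$. Since $\langle L\rangle$ is the image of $\cO\otimes L\to M$,
\begin{equation}\label{eq-mass}
\dim\big(L\cdot F_S(\cO)\big)=\beta_S(\langle L\rangle).
\end{equation}

We construct nonzero modules $M_k,\ldots,M_0$, each generated by its stalk $V_j$ at ${\bf 0}$, and numbers $\lambda_j$ such that
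\begin{equation}\label{eq-inv}
\beta_{T_j}(\langle L\rangle)\geq\lambda_j\dim L\quad\text{for all }L\subset V_j.
\end{equation}
Start with $M_k=\cO$ and $\lambda_k=\beta_T^N$. Suppose that $M=M_j$ is given, $j\geq1$, and let $t=t_j$. Take $W=(D_tM)_{\bf 0}$ and $H=F_{T_{j-1}}(\cO)$, and let $\cK$ consist of the maps $V_j\to W$ induced by all morphisms $M\to D_tM$. We have $\dim H\leq R$. Also $\dim W\leq R\dim V_j$, because $M$ is a quotient of $\cO\otimes V_j$.

We claim that for $L\subset V_j$ the surjection $D_tM\to D_t\langle L\rangle$ is still surjective on $\langle\cK L\rangle$. The target is the sum of the images of the summands $\RR_{[\pi]}\otimes M_\pi^*$ of $I_{t+1}M$ with $L_\pi\neq0$. For such a $\pi$, any linear map $M_\pi\to M_\pi^*$ gives a morphism
\[ M\to\RR_{[\pi]}\otimes M_\pi\to\RR_{[\pi]}\otimes M_\pi^*\to D_tM. \]
As the linear map varies, the images of $L_\pi$ span $M_\pi^*$. This proves the claim. It follows that
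\[ \dim(\cK L\cdot H)=\beta_{T_{j-1}}(\langle\cK L\rangle)\geq\beta_{T_{j-1}}(D_t\langle L\rangle)
=\beta_{T_j}(\langle L\rangle)\geq\lambda_j\dim L. \]

Lemma~\ref{lem-split} now gives $p_j,q_j$ and $A$. Put $M_{j-1}=\langle A\rangle\subset(D_tM_j)^{q_j}$ and $\lambda_{j-1}=\lambda_jq_j/p_j$. Then (\ref{eq-inv}) holds for $j-1$ by (\ref{eq-mass}), and $\dim V_{j-1}\geq p_j\dim V_j/\gamma$. The module $M_{j-1}$ is also a submodule of a quotient of $M_j^{p_j}$. So for every $S\subset T_{j-1}$ we have two bounds:
\[ \beta_S(M_{j-1})\leq q_j\,\beta_{S\cup\{t_j\}}(M_j),\qquad
\beta_S(M_{j-1})\leq p_j\,\beta_S(M_j). \]

Given $S\subset T$, start from $\beta_\emptyset(M_0)=\dim V_0$. Use the first bound at the steps with $t_j\in S$ and the second at the other steps. This gives
\[ \gamma^{-k}\,p_1\cdots p_k\leq\dim V_0\leq\beta_S^N\prod_{t_j\in S}q_j\prod_{t_j\notin S}p_j. \]
Moreover, (\ref{eq-inv}) for $j=0$ says that $\lambda_0\leq1$. Hence the numbers $r_{t_j}=(p_j/q_j)^{1/N}$ satisfy
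\[ \prod_{t\in S}r_t\leq\gamma^{k/N}\beta_S\quad\text{for all }S\subset T,\qquad \prod_{t\in T}r_t\geq\beta_T. \]
Now let $N\to\infty$. Since $\gamma=O(N)$, the vectors $(r_t)$ are bounded, and any limit point satisfies the two displayed conditions of the theorem. These imply $r_t\geq\beta_T/\beta_{T\setmin\{t\}}\geq1$. Finally, for a cover $(w_S)$,
\[ \prod_S\beta_S^{\,w_S}\geq\prod_S\beta_{S\cap T}^{\,w_S}\geq\prod_S\prod_{t\in S\cap T}r_t^{\,w_S}\geq\beta_T. \qed \]

\section{Coefficients of the cd-index}\label{sec-coef}

We return to modules on $\Lambda$.

\subsection{Lattices}

Let $\Lambda$ be a Gorenstein* lattice. Our aim is to show that $\alpha_S$ and $\beta_S$ are comparable. Fix a sparse set $S$ and $t\in S$. Let $G$ be obtained from $\cO$ by applying $\bD_s$ for the elements $s>t$ of $S$, in decreasing order and with general forms. Then $\depth G\geq t+1$.

\begin{lemma}\label{lem-two}
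If $|\sigma|=t$ and $B\subset G_\sigma$, then $\sum_\pi\dim B_\pi\geq2\dim B$, where $\pi$ runs over the elements covering $\sigma$.
\end{lemma}

{\bf Proof.} We work in the graph at $\sigma$, with vertices $\pi$ and edges $y$. Each $z>\sigma$ of degree $t+3$ bounds a polygon in this graph. It suffices to show that for a general real function $\ell$ on the vertices, the map $(w,w')\mapsto(w_\pi+\ell_\pi w'_\pi)_\pi$ is injective on $G_\sigma^2$. An element of the kernel has $w'_y=0$ for all edges $y$. If $t+2\notin S$, then $\depth G\geq t+2$ and we are done.

Otherwise $G=\bD_{t+2}F$ with $\depth F\geq t+3$, defined by forms $b_z$ and $\phi_y$. Represent an element of the kernel by $\xi,\xi'\in(D_{t+2}F)_\sigma$. There are $f_\pi\in F_\pi$ with $\xi_y+\ell_\pi\xi'_y=\phi_y(f_\pi)$ for $y>\pi$. Hence $\xi'_y=\phi_y(s_y)$, where $s_y=(\delta f)_y/(\delta\ell)_y$. Since $\xi'$ annihilates coboundaries, $f$ lies in the radical of the quadratic form
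\[ Q(f)=\sum_y(\delta\ell)_y\,\phi_y(s_y,s_y)=\sum_z\sum_{y<z}c_{yz}\,b_z(s_y,s_y),\qquad c_{yz}=\epsilon(y,z)(\delta\ell)_y. \]
We show that for general $b$ and $\ell$ this radical is $F_\sigma+\ell F_\sigma$. Then $\xi'\in\phi(F_\sigma)$, so $w'=0$, and therefore $w=0$.

For each $z$ we have $\sum_yc_{yz}=0$, and $\sum_yc_{yz}s_y=0$ in $F_z$. Fixing an edge $y_0$ of $z$, we can write the term of $z$ as
\[ \sum_{y\neq y_0}c_{yz}\,b_z(s_y-s_{y_0},s_y-s_{y_0}). \]
The edges $y\neq y_0$ form a path, so their $c_{yz}$ are all positive on a nonempty open set of $\ell$. For positive definite $b_z$ the form $\bigoplus_{y\neq y_0}c_{yz}b_z$ is therefore anisotropic over the field $\RR(\ell)$ of rational functions. By Lemma~\ref{lem-forms}, after rescaling the $b_z$, the radical of $Q$ consists of those $f$ for which all $s_y$ with $y<z$ have the same image in $F_z$, for every $z$.

Since $\depth F\geq t+3$, such $s_y$ with $y>\pi$ come from one element of $F_\pi$, and these elements in turn come from one $s\in F_\sigma$. Then $\delta(f-\ell s)=0$, so $f\in F_\sigma+\ell F_\sigma$. The radical always contains this space, hence equals it for general real $b$ and $\ell$. \qed

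\begin{lemma}\label{lem-three}
If $|x|=t-1$ and $L\subset G_x$, then $\sum_\sigma\dim L_\sigma\geq3\dim L$, where $\sigma$ runs over the elements covering $x$.
\end{lemma}

{\bf Proof.} The graph at $x$ has no multiple edges, because $\Lambda$ is a lattice. Order its vertices by independent uniform random times in $[0,1]$. Let $B(\sigma)\subset L_\sigma$ consist of the vectors that vanish on all edges joining $\sigma$ to earlier vertices. Filtering $L\subset\bigoplus L_\sigma$ by this order gives $\dim L\leq\sum_\sigma\dim B(\sigma)$.

If $\sigma$ has time $p$, then its edges lead to earlier vertices independently with probability $p$. Let $g(p)$ be the corresponding expectation of $\dim B(\sigma)$. Imposing one more edge $\pi$ lowers this dimension by $\dim B(\sigma)_\pi$. Hence, by Lemma~\ref{lem-two},
\[ (1-p)\,g'(p)=-\,{\mathbb E}\sum_\pi\dim B(\sigma)_\pi\leq-2g(p). \]
So $g(p)\leq(1-p)^2\dim L_\sigma$, and integration over $p$ gives the lemma. \qed

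For polytopes, inequalities of the following kind are due to Ehrenborg \cite{E}.

\begin{proposition}\label{prop-mono}
If $t-2\notin S$, then $\alpha_{S\setmin\{t\}}\leq\alpha_S$. If $t-2\in S$, then $\alpha_{S\setmin\{t\}}\leq\alpha_S+2\alpha_{S\setmin\{t-2\}}$.
\end{proposition}

{\bf Proof.} Linear maps $e_\pi:G_\pi^{2m}\to(G_\pi^*)^m$, for $|\pi|=t+1$, define a morphism $G^{2m}\to(D_tG)^m$ by $w\mapsto\partial(ew)$. We first show that it can be made injective at a given $x$ of degree $t-1$.

Apply Lemmas~\ref{lem-three} and~\ref{lem-nc} to the maps $G_x\to\bigoplus_\sigma G_\sigma$ that multiply each component by a scalar. We get real $m\times3m$ matrices $u_\sigma$ for which $G_x^{3m}\to\bigoplus G_\sigma^m$ is injective. After a perturbation and row operations, $u_\sigma=(1,v_\sigma)$ with $v_\sigma$ of size $m\times2m$. Identify $G_\pi$ with $G_\pi^*$ by an inner product and take $e_\pi=(\delta v)_\pi$ for $\pi>x$. For $w\in G_x^{2m}$, the pairing of $\partial(ew)$ with the cochain $vw$ is $\|\delta(vw)\|^2$. If this vanishes, then $vw$ comes from $G_x^m$, and the injectivity of $u$ forces $w=0$.

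For a common multiple $m$ and general $e$, the morphism is thus injective in degree $t-1$, and hence in all lower degrees. The cokernel of its truncation to degrees $\leq t-1$ has depth $\geq t-2$. Let $S'=S\cap[t-3]$. If $t-2\notin S$, then (\ref{eq-karu}) for this cokernel gives
\[ \alpha_S+\alpha_{S\setmin\{t\}}=\alpha_{S'}(D_tG)\geq2\alpha_{S'}(G)=2\alpha_{S\setmin\{t\}}. \]

Now let $t-2\in S$. Every module satisfies $\dim J_{t-1}M=(E_{t-1}+E_{t-2})\dim M$, so
\[ \sum_{|x|=t-1}\alpha_{S'}(\RR_{[x]})\dim M_x=2\alpha_{S'}(M)+\alpha_{S'\cup\{t-2\}}(M)+\alpha_{S'\cup\{t-1\}}(M). \]
For $M=G$ the right side is at least $\alpha_{S\setmin\{t\}}$. For $M=\bD_tG$ it equals $2\alpha_{S\setmin\{t-2\}}+\alpha_S$. The coefficients on the left are non-negative by (\ref{eq-karu}), and the injection above shows that $\dim(\bD_tG)_x\geq\dim G_x$. \qed

{\bf Proof of Theorem~\ref{thm-lat}.} Induction on $t$ in Proposition~\ref{prop-mono} gives $\alpha_{S\setmin\{t\}}\leq(2^{|S|}-1)\alpha_S$ for all sparse $S$ and $t\in S$. Hence $\beta_S\leq2^{|S|^2}\alpha_S$. For each nonempty sparse $T$, take the numbers $r_t$ of Theorem~\ref{thm-main} and form the join of discrete sets of $\lceil r_t\rceil$ vertices of color $t$, for $t\in T$. Let $\Gamma$ be the disjoint union of these complexes. Then $f_S(\Gamma)=0$ unless $S$ is sparse, and in that case $\beta_S\leq f_S(\Gamma)\leq2^{n+|S|}\beta_S$. \qed

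\subsection{Gorenstein* posets}

Let $\Lambda$ again be any Gorenstein* poset. Fix a sparse set $T=\{t_1<\cdots<t_k\}$, and put $T_j=\{t_1,\ldots,t_j\}$ and $t_0=-1$. We construct linear functors $W_j$ from modules of depth $\geq t_j+1$ to vector spaces. They will preserve short exact sequences and satisfy $\dim W_j(M)=\alpha_{T_j}(M)$.

Let $W_0(M)=M_{\bf 0}$. Suppose that $W=W_{j-1}$ is given, and let $t=t_j$ and $\depth M\geq t+1$. The functor $W$ is defined on all modules of depth $\geq t-1$. By the dimension formula it kills those that vanish in degrees $\leq t$. So by exactness, $W(M)$ embeds in $W(J_tM)$ and in $W(J_{t+1}M)$, and $W(D_tM)$ embeds in $W(I_tM)$.

Put $H_y=W(\RR_{[y]})$ for $|y|=t,t+1$, and choose general symmetric forms $a_\sigma$ on $H_\sigma$ for $|\sigma|=t$. They define a natural map
\[ \theta:\ W(J_tM)=\bigoplus_\sigma H_\sigma\otimes M_\sigma\ \simeq\ \bigoplus_\sigma H_\sigma^*\otimes M_\sigma=W(I_tM)^*\longrightarrow W(D_tM)^*. \]
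Define
\[ W_j(M)=\Coker\big(\theta:W(M)\to W(D_tM)^*\big). \]
The composition $W(M)\to W(D_tM)^*\to W(I_{t+1}M)^*$ is the embedding of $W(M)$ in $\bigoplus_\pi H_\pi\otimes M_\pi$, followed by the forms $\sum_{\sigma<\pi}\epsilon(\sigma,\pi)a_\sigma$ on the spaces $H_\pi\subset\bigoplus_{\sigma<\pi}H_\sigma$. Each of these forms can be made positive definite, so all are non-degenerate for general $a$. Thus $\theta$ is injective on $W(M)$, and $W_j$ has the required properties by Lemma~\ref{lem-D}.

\begin{lemma}\label{lem-iso}
Let $\depth G\geq t+1$. For general $a$ and $b$, the map $\phi^{-1}:D_tG\to J_tG$, followed by $\theta$, induces an isomorphism $W_{j-1}(\bD_tG)\simeq W_j(G)$.
\end{lemma}

{\bf Proof.} The map $W(D_tG)\to W(D_tG)^*$ in question is the restriction of the form $\bigoplus a_\sigma\otimes\phi_\sigma^{-1}$ to the subspace $W(D_tG)$. It is non-degenerate if and only if the inverse form
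\[ \bigoplus_\sigma a_\sigma^{-1}\otimes\phi_\sigma=\sum_{\sigma<\pi}\epsilon(\sigma,\pi)\,a_\sigma^{-1}\otimes b_\pi \]
is non-degenerate on the annihilator of this subspace. The annihilator does not depend on $a$ or $b$. Take $a_\sigma^{-1}$ and $b_\pi$ to be positive definite forms multiplied by $\zeta^{2e_\sigma}$ and $\zeta^{2e_\pi}$, with all sums $e_\sigma+e_\pi$ distinct. Since $G_\sigma$ embeds in $\bigoplus_\pi G_\pi$, Lemma~\ref{lem-forms} gives non-degeneracy. It remains to divide both sides by $W(G)$. \qed

{\bf Proof of Theorem~\ref{thm-lw}.} We may assume that $\alpha_T>0$. Let $G_k=\cO$ and $G_{j-1}=\bD_{t_j}G_j$. The spaces $H_y$ of step $j$ are defined over the field generated by the matrix entries of the forms $a$ of the steps $i<j$. The module $G_j$ is defined over the field generated by those of the forms $b$ of the steps $i>j$. Use bases defined over these fields, and choose all entries algebraically independent over ${\mathbb Q}$. Then Lemma~\ref{lem-iso} applies for all $j$ at once. It identifies the spaces $W_j(G_j)$ with one space $X$ of dimension $\alpha_T$.

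Put $V_j=W_j(\cO)$, $P_j=(G_j)_{\bf 0}$ and $Y_j=W_{j-1}(G_j)$, so that $\dim Y_j=\alpha_{T\setmin\{t_j\}}$. Functoriality gives bilinear maps
\[ V_j\times P_j\to X,\quad(v,g)\mapsto v\cdot g,\qquad V_{j-1}\times P_j\to Y_j,\quad(v,g)\mapsto v*g. \]
Let $\cK_j$ be the space of real functions on the elements of degree $t_j$. Each $\kappa\in\cK_j$ gives a morphism $M\to J_{t_j}M$, $w\mapsto(\kappa_\sigma w_\sigma)$, and hence, via $\theta$, a natural map $W_{j-1}(M)\to W_j(M)$. By naturality,
\begin{equation}\label{eq-comm}
(\kappa v)\cdot g=\kappa(v*g).
\end{equation}
Given $g'\in P_{j-1}$, lift it to $D_{t_j}G_j$ and apply $\phi^{-1}$. Since $P_j$ generates $G_j$, the result has the form $\sum\kappa_ig_i$ with $\kappa_i\in\cK_j$ and $g_i\in P_j$. Then
\begin{equation}\label{eq-dom}
v\cdot g'=\sum_i(\kappa_iv)\cdot g_i\quad\text{for all }v\in V_{j-1}.
\end{equation}
Now replace all these spaces and maps by their $N$-th tensor powers. Both identities persist. Let $R$ be the largest dimension of a space $\cK_j$ or $P_j$.

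We apply Lemma~\ref{lem-split} for $j=1,\ldots,k$. The space $A_0=V_0=\RR$ is $\lambda_0$-expanding with respect to $P_0$, where $\lambda_0=\dim X$. Put $m_0=1$. Suppose that $A_{j-1}\subset V_{j-1}^{m_{j-1}}$ is nonzero and $\lambda_{j-1}$-expanding with respect to $P_{j-1}$. By (\ref{eq-dom}) the lemma applies to $V=A_{j-1}$, $W=V_j^{m_{j-1}}$ and $H=P_j$, with $\cK_j$ acting componentwise. We get $p_j,q_j$ and a $\lambda_j$-expanding subspace $A_j\subset V_j^{m_j}$, where
\[ m_j=m_{j-1}q_j,\qquad\lambda_j=\lambda_{j-1}q_j/p_j,\qquad\dim A_j\geq p_j\dim A_{j-1}/\gamma. \]
By (\ref{eq-comm}), the space $A_j\cdot P_j$ lies in a linear image of $Y_j^{m_{j-1}p_j}$. Therefore
\[ \gamma^{-j}m_j\dim X\leq\lambda_j\dim A_j\leq m_{j-1}p_j\dim Y_j, \]
so $\dim X\leq\gamma^k(p_j/q_j)\dim Y_j$. On the other hand, $A_k\subset X^{m_k}$ gives $\prod_j(p_j/q_j)\leq\gamma^k\dim X$. Multiplying these inequalities, we obtain
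\[ \alpha_T^{\,N(k-1)}\leq\gamma^{k^2+k}\prod_{t\in T}\alpha_{T\setmin\{t\}}^{\,N}. \]
Since $\gamma=O(N)$, the theorem follows by taking $N$-th roots and letting $N\to\infty$. \qed

\end{document}
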